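\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal rates and global attraction under shear]{Optimal Rates and Global Attraction for Rescaled Objective Solutions of a Fokker-Planck Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a nonlinear kinetic Fokker-Planck equation under shear. Matthies and Theil showed that two-dimensional solutions with a continuous translation symmetry converge to a Maxwellian after anisotropic rescaling, at an unspecified algebraic rate. We determine the order of convergence for every initial datum of finite energy, in every dimension $d\ge2$. The optimal exponents in their upper and lower estimates are $1$ and $3/2$. We then show that for $d\geq3$ the convergence does not require the continuous symmetry. Under Lees-Edwards boundary conditions every datum of finite energy and entropy generates a global renormalized solution, and every such solution converges to the same rescaled Maxwellian, at least at a logarithmic rate. No smallness or regularity is assumed.
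\end{abstract}
\maketitle

\section{Introduction}

Objective solutions, in the terminology of Dumitric\u a and James \cite{DJ}, are solutions of a molecular or kinetic model which are invariant under a group of isometries. In a shear flow the symmetry feeds energy into the system, and a limiting state can only be seen after rescaling the velocities. We consider this question for the equation
\begin{equation}\label{fp}
\partial_t f+w\cdot\nabla_z f=\nabla_w\cdot\Bigl(\nabla_w f+\frac{w-u}{T}\,f\Bigr),\qquad z,w\in\R^d,
\end{equation}
where the local density, bulk velocity and temperature are given by
\[
\rho=\int f\dd w,\qquad \rho u=\int wf\dd w,\qquad d\,\rho T=\int|w-u|^2f\dd w .
\]
Like the Boltzmann operator, the right-hand side conserves mass, momentum and energy, and it dissipates entropy.

Matthies and Theil \cite{MT} studied solutions of \eqref{fp} which depend only on time and on the velocity relative to a linear shear flow. They rescale the velocities anisotropically so that all second moments are fixed. Their main theorem concerns $d=2$. It states that there are a Maxwellian $G^M$ and exponents $\lambda_\pm>0$ such that the rescaled density $G_t$ satisfies
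\begin{equation}\label{MTrates}
\limsup_{t\to\infty}t^{\lambda_-}\|G_t-G^M\|_{L^1}<\infty,\qquad
\liminf_{t\to\infty}t^{\lambda_+}\|G_t-G^M\|_{L^1}>0 .
\end{equation}
The first estimate holds for all bounded data of finite energy, and the second for an open dense set of data with finite sixth moments. The exponents are not explicit. We obtain the following results.
\begin{itemize}
\item[A)] For every $d\ge2$ and every initial measure of finite energy, $\|G_t-G^M\|_{L^1}$ is comparable to an explicit function of the datum (Theorem~\ref{hom-thm}). The optimal exponents in \eqref{MTrates} are $\lambda_-=1$ and $\lambda_+=\frac32$. An algebraic lower bound holds for every datum which is not Gaussian.
\item[B)] For $d\geq3$ the Maxwellian also attracts all spatially inhomogeneous solutions with Lees-Edwards boundary conditions (Theorem~\ref{LE-thm}). The shear rate is any nonzero number, and the datum is any density of finite energy and entropy.
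\end{itemize}
The boundary conditions in B) are those used in molecular simulations of shear \cite{LE}. They retain only a discrete subgroup of the symmetries in A). The fields $\rho,u,T$ then depend on position, and neither vacuum nor arbitrarily low temperatures are excluded.

Most work on sheared kinetic equations concerns homogeneous solutions of the Boltzmann equation. Self-similar profiles for Maxwell molecules are constructed in \cite{JNV1,DL1}. For hard potentials, Maxwellian asymptotics were derived formally in \cite{JNV2} and proved in perturbative regimes in \cite{Kep,DL2}. For inhomogeneous data on a torus, the stability of the homogeneous profile is established in \cite{DLS,CZ} for Maxwell molecules, small shear rates and small perturbations. Global weak solutions of variants of \eqref{fp} without shear are constructed in \cite{CHY,CS}. We know of no earlier result on the optimal exponents in \eqref{MTrates}, or on the long-time behaviour of large inhomogeneous solutions of \eqref{fp} under shear.

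For A) we replace the hypocoercivity argument of \cite{MT} by an exact representation of the solution as a Gaussian convolution. The expansion of such convolutions in terms of moments is classical \cite{DZ}, and Chen and Niles-Weed \cite{CNW} obtained the exact limit in total variation in the isotropic case. Part (iv) of Theorem~\ref{hom-thm} is an anisotropic version of their formula. The two-sided estimate without moment assumptions is in the spirit of Hall's work on the central limit theorem \cite{Hall}.

The main methodological contribution lies in B). We show that the gas separates into a dilute part and a condensed part, with almost no mass at intermediate values of the phase space density. The dilute part feels no friction to leading order and evolves by the linear Kolmogorov equation. The entropy which it dissipates matches, with the same constant, the entropy which it loses. This leaves no room in the entropy balance for a condensed part. We use renormalized solutions as introduced by DiPerna and Lions \cite{DPL}, with an inequality in the renormalized equation as in \cite{AV}.

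Section 2 fixes the symmetries and the notation. The homogeneous case is treated in Section 3 and the Lees-Edwards case in Section 4. Section 5 contains a summary and the questions which remain open. The construction of renormalized solutions is given in the Appendix.

\section{Objective functions}

Let $d\geq2$, $\mu\neq0$ and $A=\mu\,e_1\otimes e_2$, so that $Az=\mu z_2e_1$ and $A^2=0$.

\begin{definition}
Let $\Gamma$ be a subgroup of $\R^d$. A function $f_t(z,w)$ is $\Gamma$-objective if
\[
f_t(z+(\Id+tA)n,\,w+An)=f_t(z,w)\qquad\text{for all }n\in\Gamma .
\]
\end{definition}

Write $f_t(z,w)=F_t(y,c)$ with $y=(\Id-tA)z$ and $c=w-Az$. Then $f$ is $\Gamma$-objective if and only if $F$ is $\Gamma$-periodic in $y$. Equation \eqref{fp} becomes
\begin{equation}\label{le}
\cT F=\nabla\cdot j,\qquad j=\nabla F+vF,\qquad v=\frac{c-u}{T},
\end{equation}
where
\[
\cT=\partial_t+(\Id-tA)c\cdot\nabla_y-Ac\cdot\nabla_c .
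\]
From now on $\nabla$ and $\Delta$ act on $c$, and $\rho,u,T$ are the moments of $F$ with respect to $c$. The choice $\Gamma=\R^d$ gives the objective solutions of \cite{MT}, and $\Gamma=\Z^d$ gives the Lees-Edwards conditions.

We write $\|\cdot\|$ for the $L^1$ norm and $\gamma_K$ for the centred Gaussian with covariance $K$, and we set $G^M=\gamma_{2\Id}$. The constants $C<\infty$ and $\delta>0$ may change from line to line. Define
\begin{gather*}
\Sigma_t=2\int_0^t(\Id-sA)(\Id-sA)^*\dd s,\qquad
\tilde\Sigma_t=2\int_0^t(\Id+sA)(\Id+sA)^*\dd s,\\
M_t=\gamma_{\Sigma_t},\qquad B_t=\mathrm{diag}(t^{-3/2},t^{-1/2},\dots,t^{-1/2}),\qquad \kappa=\tfrac d2+1 .
\end{gather*}
The Gaussian $M_t$ solves $\cT M=\Delta M$. Direct calculation gives
\begin{equation}\label{sigma}
\begin{gathered}
\Sigma_t=(\Id-tA)\tilde\Sigma_t(\Id-tA)^*,\qquad
\det\Sigma_t=(2t)^d\bigl(1+\tfrac{1}{12}\mu^2t^2\bigr),\\
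\tr\Sigma_t^{-1}=\frac12\frac{\mathrm d}{\mathrm dt}\log\det\Sigma_t=\frac\kappa t+O(t^{-3}),\\
\lim_{t\to\infty}B_t\tilde\Sigma_tB_t=\Sigma_\infty:=2\begin{pmatrix}\mu^2/3&\mu/2\\ \mu/2&1\end{pmatrix}\oplus2\,\Id_{d-2}.
\end{gathered}
\end{equation}
For $t\geq1$ both $\Sigma_t$ and $\tilde\Sigma_t$ are comparable to $B_t^{-2}$ as quadratic forms. In particular they are bounded below by $C^{-1}t\,\Id$.

\section{The homogeneous case}

Let $\Gamma=\R^d$, so that $F_t(y,c)=g_t(c)$. As in \cite{MT} we normalize the mass to $1$ and the momentum to $0$. Then
\begin{equation}\label{hom}
\partial_tg=\nabla\cdot\bigl((A+T_t^{-1}\Id)c\,g\bigr)+\Delta g,\qquad
T_t=\tfrac1d\tr P_t,\qquad P_t=\int c\otimes c\,g_t\dd c .
\end{equation}
A solution is a weakly continuous curve of centred probability measures which satisfies \eqref{hom} in distributions and for which $T$ and $1/T$ are locally bounded. The rescaling of \cite{MT} is
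\[
\eta_t=(\tfrac12P_t)^{-1/2},\qquad G_t(p)=\det\eta_t^{-1}\,g_t(\eta_t^{-1}p).
\]
We put $E(t)=\|G_t-G^M\|$ and $J_t=\int_0^tT_s^{-1}\dd s$. With a hat denoting the characteristic function, let
\[
\omega(t)=\sup\Bigl\{\bigl|\hat g_0(\xi)-e^{-\frac12\xi\cdot P_0\xi}\bigr|\;:\;t^3\xi_1^2+t\,(\xi_2^2+\dots+\xi_d^2)\leq1\Bigr\}.
\]
For a multi-index $\alpha$ let $[\alpha]=3\alpha_1+\alpha_2+\dots+\alpha_d$ and $\sigma_\alpha=\int c^\alpha\dd(g_0-\gamma_{P_0})$.

\begin{theorem}\label{hom-thm}
Let $d\geq2$ and let $g_0$ be a centred probability measure with finite, nonzero energy. Then \eqref{hom} has a unique global solution, $J_\infty<\infty$, and $\Sigma_t^{-1/2}P_t\Sigma_t^{-1/2}\to\Id$. Furthermore:
\begin{itemize}
\item[(i)] There is $C=C(g_0,\mu)$ such that $C^{-1}\omega(t)\leq E(t)\leq C\omega(t)$ for all $t\geq1$.
\item[(ii)] $E(t)=o(t^{-1})$. For every positive function $\eps(t)\to0$ there is a bounded density $g_0$ of finite energy with $\limsup_{t\to\infty} tE(t)/\eps(t)=\infty$.
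\item[(iii)] If $g_0=\gamma_{P_0}$ then $E\equiv0$. Otherwise $\liminf_{t\to\infty} t^\lambda E(t)>0$ for some $\lambda<\infty$.
\item[(iv)] Suppose that $g_0$ has finite moments of integer order $k\geq3$, and that $\sigma_\alpha=0$ whenever $[\alpha]<k$. Then, with $K=e^{2J_\infty}\Sigma_\infty$,
\[
\lim_{t\to\infty}t^{k/2}E(t)=\Bigl\|\sum_{[\alpha]=k}\frac{(-1)^{|\alpha|}\sigma_\alpha}{\alpha!}\,\partial^\alpha\gamma_K\Bigr\| .
\]
The limit is positive unless all $\sigma_\alpha$ with $[\alpha]=k$ vanish.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By (ii), the first estimate in \eqref{MTrates} holds for all data if and only if $\lambda_-\leq1$.
\item For $k=3$ the condition on $\sigma_\alpha$ in (iv) is automatic. The limit is positive as soon as one third moment of $(c_2,\dots,c_d)$ is nonzero, which is an open and dense condition. So the second estimate in \eqref{MTrates} holds on an open dense set if and only if $\lambda_+\geq\frac32$. For $d=2$ one has $(K^{-1})_{22}=2e^{-2J_\infty}$, and the formula reads
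\[
\lim_{t\to\infty}t^{3/2}E(t)=\frac{2(1+4e^{-3/2})}{3\sqrt\pi}\,e^{-3J_\infty}\Bigl|\int c_2^3\dd g_0\Bigr| .
\]
\item Every rate $t^{-k/2}$ with $k\ge3$ occurs. To see this take a product measure whose $c_2$-marginal has Gaussian moments exactly up to order $k-1$, and whose other marginals are Gaussian.
\end{enumerate}
\end{remark}

We first solve \eqref{hom} in terms of $T$, then show that $1/T$ is integrable, and finally estimate the resulting Gaussian convolution from both sides.

\subsection{Reformulation}
The second moments of any solution satisfy
\begin{equation}\label{ode}
\dot P=-AP-PA^*+2\,\Id-2P/T .
\end{equation}
This equation is locally well posed while $T>0$. Variation of constants gives
\begin{equation}\label{voc}
\begin{gathered}
P_t=e^{-2J_t}(\Id-tA)(P_0+K_t)(\Id-tA)^*,\\
K_t=2\int_0^te^{2J_s}(\Id+sA)(\Id+sA)^*\dd s .
\end{gathered}
\end{equation}
Hence $P_t>0$ for $t>0$ and $|\dot T|=\frac2d|\tr(AP)|\leq|\mu|T$, so the solution of \eqref{ode} is global.

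With $T$ known, \eqref{hom} is linear, and its Fourier transform is a first-order equation which is solved by characteristics. The unique solution $g_t$ is the image of $g_0*\gamma_{K_t}$ under $c\mapsto e^{-J_t}(\Id-tA)c$. Its covariance is \eqref{voc}, so it solves the nonlinear problem. Since $L^1$ distances are invariant under linear changes of variables,
\begin{equation}\label{rep}
E(t)=\|(g_0-\gamma_{P_0})*\gamma_{K_t}\| .
\end{equation}

\subsection{Moment equations}

\begin{proposition}\label{heat}
We have $T_t\geq C^{-1}t^3$ for large $t$. Consequently $J_\infty<\infty$, $B_tK_tB_t\to e^{2J_\infty}\Sigma_\infty$ and $\Sigma_t^{-1/2}P_t\Sigma_t^{-1/2}\to\Id$.
\end{proposition}

\begin{proof}
By \eqref{ode} and the inequality between the arithmetic and harmonic means, $\frac{\mathrm d}{\mathrm dt}\log\det P=2\tr P^{-1}-2d/T\geq0$. Since $T\geq(\det P)^{1/d}$, we get $\ell:=\liminf T_t>0$. The trace of \eqref{voc} gives
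\begin{equation}\label{volt}
T_t\geq\frac2d\int_0^te^{-2(J_t-J_{t-\tau})}(d+\mu^2\tau^2)\dd\tau .
\end{equation}
If $\ell$ were finite, Fatou's lemma would give $\ell\geq\ell+\mu^2\ell^3/(2d)$. So $T_t\to\infty$.

Let $\ell(t)=\inf_{s\geq t}T_s$ and $r(t)=\min(t,\ell(t))$. Restricting \eqref{volt} to $\tau\leq r(t)$ shows that $\ell(2t)\geq c_0r(t)^3$ with $c_0=c_0(d,\mu)>0$. As $r(t)\to\infty$, we have $r(2t)\geq\min(2t,4r(t))$ for $t\geq t_0$. Therefore $r(2^it_0)=2^it_0$ for large $i$, and $\ell(2^{i+1}t_0)\geq c_0(2^it_0)^3$. This is the first claim. The others follow from \eqref{voc}, \eqref{sigma} and dominated convergence.
\end{proof}

\subsection{Upper and lower estimates}

\begin{lemma}\label{smooth}
Let $n\geq1$ and let $K$ range over a compact set of positive definite matrices. For probability measures $Q,Q'$ on $\R^d$ put $\omega=\sup_{|\xi|\leq1}|\hat Q-\hat Q'|$. Then $\omega\leq C\|(Q-Q')*\gamma_K\|$ and
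\begin{equation}\label{twosided}
\|(Q-Q')*\gamma_K\|+\int\min(1,|x|^{2n})\dd Q\leq C\Bigl(\omega+\int|x|^{2n}\dd Q'\Bigr),
\end{equation}
with $C$ independent of $Q$ and $Q'$.
\end{lemma}

\begin{proof}
The first estimate follows by taking Fourier transforms. Let $\chi_0$ be the characteristic function of a smooth even probability density supported in $\{|\xi|\leq1/n\}$. Put $\psi=(1-\chi_0)^n$ and $\chi=1-\psi$. Then $\psi$ is comparable to $\min(1,|x|^{2n})$, and $\chi$ is a Schwartz function with spectrum in the unit ball. Parseval's formula gives $|\int x^\alpha\chi\dd(Q-Q')|\leq C_\alpha\omega$. The case $\alpha=0$ yields $\int\psi\dd Q\leq\int\psi\dd Q'+C\omega$, which bounds the second term in \eqref{twosided}.

Taylor's formula for $|x|\leq1$, and the decay of $\chi$ for $|x|\geq1$, show that
\[
\Bigl\|\gamma_K(\cdot-x)-\chi(x)\sum_{|\alpha|<2n}\frac{(-x)^\alpha}{\alpha!}\partial^\alpha\gamma_K\Bigr\|\leq C\psi(x).
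\]
Integration against $Q-Q'$ bounds the first term.
\end{proof}

\begin{lemma}\label{nongauss}
If $g_0\neq\gamma_{P_0}$, there is $\lambda$ such that $\omega(t)\geq C^{-1}t^{-\lambda}$ for $t\geq1$.
\end{lemma}

\begin{proof}
Since $\omega$ is nonincreasing, the alternative is that $\liminf t^\lambda\omega(t)=0$ for every $\lambda$. Apply \eqref{twosided} to the images of $g_0$ and $\gamma_{P_0}$ under $c\mapsto t^{-3/2}c$. This gives
\[
\int\min(t^{3n},|c|^{2n})\dd g_0\leq C\bigl(t^{3n}\omega(t)+1\bigr).
\]
By Fatou's lemma all moments of $g_0$ are finite. So $\hat g_0-\hat\gamma_{P_0}$ is smooth, and our assumption forces all its derivatives at $0$ to vanish. A Gaussian is determined by its moments, hence $g_0=\gamma_{P_0}$.
\end{proof}

\subsection{Summary of the proof of Theorem \ref{hom-thm}}
Let $Q_t,Q_t'$ be the images of $g_0,\gamma_{P_0}$ under $B_t$. By \eqref{rep},
\[
E(t)=\|(Q_t-Q'_t)*\gamma_{B_tK_tB_t}\| .
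\]
By Proposition~\ref{heat} the matrices $B_tK_tB_t$, $t\geq1$, lie in a compact set of positive definite matrices. So Lemma~\ref{smooth} gives $C^{-1}\omega(t)\leq E(t)\leq C_n(\omega(t)+t^{-n})$ for every $n$. Together with Lemma~\ref{nongauss} and \eqref{rep} this proves (i) and (iii).

Since $\hat g_0-\hat\gamma_{P_0}=o(|\xi|^2)$, we have $\omega(t)=o(t^{-1})$. For the second part of (ii) we may assume $\eps(t)\geq1/t$. Choose $1\le t_i\to\infty$ with $\sum\eps(t_i)^{1/2}\leq1$. Spread the mass $\eps(t_i)^{1/2}/t_i$ uniformly over the two unit cubes centred at $\pm(\sqrt{t_i}+1)e_2$, and the remaining mass over the unit cube centred at $0$. This is a bounded centred density of finite energy. Estimate \eqref{twosided} with $n=2$ gives $\eps(t_i)^{1/2}/t_i\leq C(E(t_i)+t_i^{-2})$, which proves (ii).

For (iv) we use
\[
\Bigl\|\gamma_{K'}(\cdot-x)-\sum_{|\alpha|\leq k}\frac{(-x)^\alpha}{\alpha!}\partial^\alpha\gamma_{K'}\Bigr\|\leq C\min(|x|^k,|x|^{k+1})
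\]
with $K'=B_tK_tB_t$ and $x=B_tc$. As $|x|\leq t^{-1/2}|c|$, the right-hand side integrates to $o(t^{-k/2})$ against $g_0+\gamma_{P_0}$. Moreover $\int x^\alpha\dd(Q_t-Q_t')=t^{-[\alpha]/2}\sigma_\alpha$, which gives the limit. It is positive as claimed because the functions $\partial^\alpha\gamma_K$ are linearly independent. \qed

\section{The Lees-Edwards case}

Now let $\Gamma=\Z^d$, $d\geq3$ and $X=\TT^d\times\R^d$. Norms, and integrals without a differential, are taken over $X$ unless another domain is indicated. Unit mass and a unit cell are no restriction, because \eqref{fp} is homogeneous in $f$ and invariant under $(t,z,w)\mapsto(\lambda^2t,\lambda^3z,\lambda w)$. We set $v=0$ and $1/T=0$ where $\rho=0$, and
\[
H(F)=\int F\log F,\qquad D(t)=\int\frac{|j_t|^2}{F_t},\qquad P_t=\int c\otimes c\,F_t .
\]
Let $q=2/d$, and for $\Lambda>0$ let $\beta(s)=\beta_\Lambda(s)=\int_0^s(1+r/\Lambda)^{-q}\dd r$. This function is concave, and since $q\leq\frac23$ it satisfies
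\begin{equation}\label{beta}
\begin{gathered}
0<\beta'\leq1,\qquad s|\beta''|\leq\beta',\qquad s\beta'\leq\beta\leq3s\beta',\qquad \beta\leq3\Lambda^qs^{1-q},\\
s-s^2/\Lambda\leq\beta\leq s,\qquad \beta\geq s/2\ \text{ for }s\leq\Lambda .
\end{gathered}
\end{equation}
Throughout, $b=\beta(F)$, and $\beta',\beta''$ are evaluated at $F$.

\begin{definition}\label{def-ren}
A renormalized solution of \eqref{le} is a weakly continuous curve of probability densities $F_t\in L^1(X)$ with locally bounded energy, such that $F_t(y,\cdot)\in W^{1,1}_{\mathrm{loc}}$ for almost all $(t,y)$ and the following hold:
\begin{itemize}
\item[(a)] $H(F_t)+\int_0^tD\dd s\leq H(F_0)<\infty$ for all $t$;
\item[(b)] $\cT F=\nabla\cdot j$ in distributions;
\item[(c)] $\cT b\geq\nabla\cdot(\beta'j)-\beta''\,\nabla F\cdot j$ in distributions, for every $\Lambda>0$.
\end{itemize}
\end{definition}

The terms in (c) are integrable by \eqref{est1} below. Positive classical solutions which decay rapidly in $c$ satisfy (a) and (c) with equality.

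\begin{theorem}\label{LE-thm}
Let $d\geq3$ and $\mu\neq0$. Let $F_0$ be a probability density on $X$ of finite energy with $\int(|c|^2+\log F_0)F_0\leq K_0$. Then \eqref{le} has a global renormalized solution with datum $F_0$. Every such solution satisfies
\begin{equation}\label{lograte}
\|F_t-M_t\|\leq C(\log t)^{-1/8}\qquad\text{for all }t\geq2,
\end{equation}
where $C$ depends only on $d$, $\mu$ and $K_0$. Furthermore $\Sigma_t^{-1/2}P_t\Sigma_t^{-1/2}\to\Id$.

If in addition $\sup_t\|F_t\|_{L^r(X)}<\infty$ for some $r>1$, then $\|F_t-M_t\|=O(t^{-\delta})$ for some $\delta>0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item With $\eta_t=(\frac12P_t)^{-1/2}$ as before, the rescaled density $\det\eta_t^{-1}F_t(y,\eta_t^{-1}p)$ converges to $G^M(p)$ in $L^1(X)$. In particular the gas becomes spatially uniform, and its energy $\frac12\tr P_t$ is asymptotic to $\frac13\mu^2t^3$.
\item The assumption $d\geq3$ enters only through Lemma~\ref{trunc}, which needs $q<1$.
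\end{enumerate}
\end{remark}

Existence is proved in the Appendix. For the convergence we fix a renormalized solution, and all constants depend only on $d,\mu,K_0$. The argument has four steps.
\begin{enumerate}
\item In subsections \ref{s1} and \ref{s2} we bound the truncations $b$ in terms of $D$ alone, and we collect estimates for the Kolmogorov equation.
\item In subsection \ref{s3} we show that at times of order $N$ there is almost no mass where $N^{-(d+1)/2}<F\leq N^{d/8}$.
\item In subsection \ref{s4} we show that the mass below this gap stays there and converges to a multiple of $M_t$.
\item In subsection \ref{s5} the entropy inequality is used to show that the mass above the gap tends to zero.
\end{enumerate}

\subsection{Moments, entropy and truncations}\label{s1}

\begin{lemma}\label{mom}
For $t\geq1$ and every measurable $\Omega\subset X$,
\begin{gather*}
P_t\leq(1+C/t)\Sigma_t,\qquad \int_\Omega F_t\log F_t\geq-\kappa\log t\int_\Omega F_t-C,\\
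\int_0^tD\dd s\leq\kappa\log t+C .
\end{gather*}
\end{lemma}

\begin{proof}
The entropy is bounded below in terms of the energy. So $K_0$ bounds both $P_0$ and $H(F_0)$, and $D$ is locally integrable by (a). Since $\int|c||j|\leq(D\,\tr P)^{1/2}$, we may test (b) with $c\otimes c$ after a cut-off. For almost all $(t,y)$,
\[
-\int c\otimes j\dd c=\rho\,\Id-\frac1T\int(c-u)\otimes(c-u)F\dd c\leq\rho\,\Id .
\]
Hence $\dot P\leq-AP-PA^*+2\,\Id$, and $P_t\leq(\Id-tA)(P_0+\tilde\Sigma_t)(\Id-tA)^*$. This is the first claim. The second follows from $F\log F\geq F\log M_t-M_t$ and
\[
\log M_t=-\kappa\log t-\tfrac12c\cdot\Sigma_t^{-1}c+O(1).
\]
The third follows from the second and (a).
\end{proof}

The friction $1/T$ obeys no a priori bound. The next lemma shows that it is controlled once it is multiplied by $b$.

\begin{lemma}\label{trunc}
Let $F\geq0$ be a function on $\R^d$ with mass $\rho$ and finite energy. Let $v=a(c-u)$ with arbitrary $a\geq0$ and $u\in\R^d$. Suppose that $\mathcal D=\int|\nabla F+vF|^2F^{-1}\dd c$ is finite, and put $Y=\Lambda^q\rho^{1-q}$. Then, with $C=C(d)$,
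\[
\int\Bigl(|v|^2b+\beta'\frac{|\nabla F|^2}{F}\Bigr)\dd c\leq C(\mathcal D+Y),\qquad a\int b\dd c\leq CY^{1/2}(\mathcal D+Y)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $a>0$. Let $j=\nabla F+vF$ and $Z=\int|v|^2F\beta'\dd c$, which is finite. Substituting $vF=j-\nabla F$ and integrating by parts gives
\[
Z=\int\beta'\,v\cdot j\dd c+da\int b\dd c\leq\tfrac12Z+\tfrac12\mathcal D+da\int b\dd c .
\]
Split $\int b\dd c$ at $|c-u|=Ra^{-1/2}$. Outside this ball $|v|^2\geq aR^2$ and $b\leq3F\beta'$. Inside we use $b\leq3\Lambda^qF^{1-q}$, H\"older's inequality and $dq=2$. We obtain
\[
a\int b\dd c\leq3R^{-2}Z+CR^2Y\qquad\text{for all }R>0,
\]
and so $a\int b\dd c\leq C(ZY)^{1/2}$. The first display now gives $Z\leq C(\mathcal D+Y)$. Both claims follow, since $|\nabla F|^2\leq2|j|^2+2|v|^2F^2$.
\end{proof}

We apply the lemma at almost every $(t,y)$ and integrate in $y$, using $\int\rho^{1-q}\dd y\leq1$. The Cauchy-Schwarz inequality and \eqref{beta} give
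\begin{equation}\label{est1}
\begin{gathered}
\|\beta'j\|\leq D^{1/2},\qquad\|\nabla b\|\leq C(D+\Lambda^q)^{1/2},\\
\|\beta''\nabla F\cdot j\|\leq CD^{1/2}(D+\Lambda^q)^{1/2}.
\end{gathered}
\end{equation}
Since $\int|c-u|^2F/T\le d$, they also give
\begin{equation}\label{est2}
\begin{gathered}
\|b/T\|\leq C\Lambda^{q/2}(D+\Lambda^q)^{1/2},\\
\|vb\|\leq(d\,\|b/T\|)^{1/2}\leq C\Lambda^{q/4}(D+\Lambda^q)^{1/4}.
\end{gathered}
\end{equation}
By the chain rule in $c$ and $\nabla\cdot v=d/T$, inequality (c) is equivalent to
\begin{equation}\label{form2}
\cT b-\Delta b\geq|\beta''|\,|\nabla F|^2+\nabla\cdot(vb)-\frac dT\,(b-F\beta').
\end{equation}

\subsection{The Kolmogorov equation with shear}\label{s2}
For $\nu>0$ let $U^\nu_{t,s}$ be the solution operator of $\cT\phi=\nu\Delta\phi$ on $X$ from time $s$ to time $t$, and let $U=U^1$. It preserves positivity and mass.

\begin{lemma}\label{kol}
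Let $\tau=t-s>0$.
\begin{itemize}
\item[(i)] $\|U^\nu_{t,s}\nabla\cdot\Phi\|\leq C(\nu\tau)^{-1/2}\|\Phi\|$ for every integrable vector field $\Phi$.
\item[(ii)] If $\nu\tau^3\geq1$, then $\|U^\nu_{t,s}\phi\|_{L^\infty}\leq C(\nu\tau)^{-d/2}\bigl(\tau^{-1}+(\nu\tau^3)^{-1/2}\bigr)\|\phi\|$.
\item[(iii)] If $1\leq s\leq t/2$ and $0\leq\phi\leq F_s$, then $\bigl\|U_{t,s}\phi-\|\phi\|M_t\bigr\|\leq C(s/t)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
In the variables $(z,w)$ the kernel of $U^\nu_{t,s}$ is
\[
\sum_{n\in\Z^d}\mathcal G\bigl(z+(\Id+tA)n-z_0-\tau w_0,\;w+An-w_0\bigr),
\]
where $\mathcal G$ is Kolmogorov's fundamental solution \cite{Kol},
\[
\mathcal G(z,w)=\Bigl(\frac{\sqrt3}{2\pi\nu\tau^2}\Bigr)^d\exp\Bigl(-\frac{|w|^2}{4\nu\tau}-\frac{3|z-\tau w/2|^2}{\nu\tau^3}\Bigr).
\]
Part (i) follows from $\|(\tau\nabla_z+\nabla_w)\mathcal G\|_{L^1(\R^{2d})}=C(\nu\tau)^{-1/2}$.

For (ii) fix $n_2$ and sum the second Gaussian factor over the other components of $n$. This gives at most $C(\nu\tau^3)^{(d-1)/2}$. Since $An=\mu n_2e_1$, the sum of the first factor over $n_2$ is at most $C(1+(\nu\tau)^{1/2})$. Multiplying these bounds by $(\nu\tau^2)^{-d}$ gives (ii).

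For (iii) start from a point mass with velocity $c_0$. Before periodization the law of $(z,c)$ at time $t$ is Gaussian. Its $c$-marginal has mean $(\Id-\tau A)c_0$ and covariance $\Sigma_\tau$. By \eqref{sigma} and $\tau\geq s\geq1$, the distance of this marginal from $M_\tau$ is at most
\[
|\tilde\Sigma_\tau^{-1/2}c_0|\leq C(s/\tau)^{1/2}|B_sc_0| .
\]
The conditional density $\varphi$ of $z$ given $c$ is Gaussian with inverse covariance
\[
\frac{A^*A}{2\tau}+\frac6{\tau^3}\Bigl(\Id-\frac{\tau A}2\Bigr)^*\Bigl(\Id-\frac{\tau A}2\Bigr)\leq\frac C\tau\,\Id .
\]
So translations by vectors in $[0,1)^d$ change $\varphi$ by at most $C\tau^{-1/2}$ in $L^1$. This cube is a fundamental domain of the lattice $(\Id+tA)\Z^d$. Averaging over the translations therefore shows that the periodization of $\varphi$ is within $C\tau^{-1/2}$ of $1$ in $L^1$.

We integrate these bounds against $\phi$ and use $\int|B_sc|^2F_s\leq C$ from Lemma~\ref{mom}. This gives $\|U_{t,s}\phi-\|\phi\|M_\tau\|\leq C(s/\tau)^{1/2}$. The same bound holds with $M_s$ in place of $\phi$, and $U_{t,s}M_s=M_t$.
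\end{proof}

Call a time \emph{regular} if it is a Lebesgue point of $t\mapsto F_t\in L^1(X)$. Almost all times are regular. Suppose that $(\cT-\nu\Delta)b\geq\nabla\cdot\Phi-\Psi$, with $\Phi$ and $\Psi$ integrable over bounded time intervals. Then for regular times $s<t$,
\begin{equation}\label{duh}
\|(U^\nu_{t,s}b_s-b_t)_+\|\leq\int_s^t\Bigl(\frac{C\|\Phi_r\|}{\sqrt{\nu(t-r)}}+\|\Psi_r\|\Bigr)\dd r .
\end{equation}
To see this, test the inequality with $(U^\nu_{t,r})^*\psi$, where $\psi\in C_c^\infty(X)$ and $0\leq\psi\leq1$. This function is smooth, nonnegative and rapidly decaying in $c$. Its velocity gradient is bounded by the dual form of Lemma~\ref{kol}(i). Taking the supremum over $\psi$ gives \eqref{duh}.

\subsection{A gap in the values of the density}\label{s3}

\begin{proposition}\label{gap}
For $N\geq2$,
\[
\frac1N\int_N^{2N}\int_{\{N^{-(d+1)/2}<F_t\leq N^{d/8}\}}F_t\;\dd t\leq CN^{-\delta}.
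\]
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Let $\Lambda=N^x$ with $-\frac{d+1}2\leq x\leq\frac d8$, and set
\[
\zeta=\max(-1,qx)\in[-1,\tfrac14],\quad\eps=\tfrac1{8(d+3)},\quad\tau=N^{\frac{1-\zeta}2-2\eps},\quad\nu=N^{-\frac{1+\zeta}2}.
\]
Then
\[
\tau/\nu=N^{1-2\eps},\qquad\nu\tau=N^{-\zeta-2\eps},\qquad\nu\tau^3=N^{1-2\zeta-6\eps}\geq1,\qquad \tau\leq N^{1-2\eps}.
\]
We introduce the artificial diffusion $\nu\Delta b$ on both sides of (c). Thus \eqref{duh} applies with $\Phi=\beta'j-\nu\nabla b$ and $\Psi=|\beta''\nabla F\cdot j|$. By Lemma~\ref{mom}, the averages of $D$ and $D+\Lambda^q$ over $[N/2,2N]$ are at most $CN^{-1}\log N$ and $CN^\zeta\log N$. Writing $\bar b_t=U^\nu_{t,t-\tau}b_{t-\tau}$ and using \eqref{est1}, we find
\begin{align*}
\frac1N\int_N^{2N}\|(\bar b_t-b_t)_+\|\dd t
&\leq C\log N\Bigl(\sqrt{\frac{\tau}{\nu N}}+\sqrt{\nu\tau N^\zeta}+\tau N^{\frac{\zeta-1}2}\Bigr)\\
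&\leq CN^{-\eps}\log N .
\end{align*}
Now $\|(b_t-\bar b_t)_+\|=\|(\bar b_t-b_t)_+\|+\|b_t\|-\|b_{t-\tau}\|$, and the average of the last difference over $[N,2N]$ is at most $\tau/N$. So the average of $\|(b_t-\bar b_t)_+\|$ is also at most $CN^{-\eps}\log N$.

On the other hand, Lemma~\ref{kol}(ii) gives
\[
\bar b_t\leq CN^{\frac{d\zeta}2+\frac18}\bigl(N^{\frac{\zeta-1}2}+N^{\zeta-\frac12}\bigr).
\]
If $\zeta=qx$, then $N^{d\zeta/2}=\Lambda$ and the bracket is at most $2N^{-1/4}$. Otherwise $\zeta=-1$, $N^{d\zeta/2}\leq\Lambda N^{1/2}$, and the bracket is at most $2N^{-1}$. In both cases $\bar b_t\leq C\Lambda N^{-1/8}\leq\Lambda/8$.

On the set $\{\Lambda/2<F\leq\Lambda\}$ we have $b\geq F/2>\Lambda/4$, hence $b-\bar b\geq F/4$. So the averaged mass of this set is at most $CN^{-\eps}\log N$. The claim follows by summing over $O(\log N)$ dyadic values of $\Lambda$.
\end{proof}

\subsection{Asymptotics of the dilute part}\label{s4}
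For $k\geq0$ let $I_k=[2^k,2^{k+1})$. For $t\in I_k$ let $\phi_t$ be the restriction of $F_t$ to the set $\{F_t\leq2^{-k(d+1)/2}\}$, and put
\[
m_k=2^{-k}\int_{I_k}\|\phi_t\|\dd t\in[0,1].
\]

\begin{proposition}\label{dilute}
If $1\leq i\leq k-2$ and $t\in I_k$, then
\[
\|(m_iM_t-F_t)_+\|\leq C\bigl(2^{-\delta i}+2^{-(k-i)/2}\bigr).
\]
\end{proposition}

\begin{proof}
Let $2\leq s<t\leq4s$ be regular times and $\Lambda=s^{-\frac d2-\frac14}$, so that $s\Lambda^q=s^{-1/(2d)}$. By \eqref{form2}, estimate \eqref{duh} applies with $\nu=1$, $\Phi=vb$ and $\Psi=d\,b/T$. H\"older's inequality, \eqref{est2} and Lemma~\ref{mom} give
\begin{equation}\label{small}
\begin{aligned}
\int_s^t\|b_r/T\|\dd r&\leq C(s\Lambda^q\log s)^{1/2},\\
\int_s^t\frac{\|vb_r\|}{\sqrt{t-r}}\dd r&\leq C(s\Lambda^q\log s)^{1/4}.
\end{aligned}
\end{equation}
Hence $\|(U_{t,s}b_s-b_t)_+\|\leq Cs^{-\delta}$. For any $\phi\geq0$, \eqref{beta} implies
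\begin{equation}\label{cmp}
(\phi-b)_+\leq\phi-\beta(\phi)+(\beta(\phi)-\beta(F))_+\leq\phi^2/\Lambda+(\phi-F)_+ .
\end{equation}
Since $b_t\leq F_t$, we conclude that whenever $\|\phi\|\leq1$ and $0\leq\phi\leq Cs^{-(d+1)/2}$,
\begin{equation}\label{step}
\|(U_{t,s}\phi-F_t)_+\|\leq\|(\phi-F_s)_+\|+Cs^{-\delta}.
\end{equation}

Now let $s\in I_i$ and $t\geq2s$ be regular. Choose regular times $s=t_0<\dots<t_n=t$ with consecutive ratios in $[\frac32,4]$. By Lemma~\ref{kol}(ii), $U_{t_l,s}\phi_s\leq Ct_l^{-\kappa}$ for $l\geq1$. So \eqref{step} applies on every interval $[t_l,t_{l+1}]$. The errors form a geometric series, and $\phi_s\leq F_s$, so
\[
\|(U_{t,s}\phi_s-F_t)_+\|\leq Cs^{-\delta}.
\]
By Lemma~\ref{kol}(iii),
\[
\bigl\|(\|\phi_s\|M_t-F_t)_+\bigr\|\leq C\bigl(s^{-\delta}+(s/t)^{1/2}\bigr).
\]
Weak continuity of $F$ and lower semicontinuity extend this to all $t\geq2s$. Averaging over $s\in I_i$ completes the proof.
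\end{proof}

\subsection{The entropy balance}\label{s5}

\begin{lemma}\label{diss}
For $n\geq1$,
\[
\int_0^{2^n}D\dd t\geq\kappa\log2\,\sum_{k=0}^{n-1}m_k-C\sqrt n .
\]
\end{lemma}

\begin{proof}
Let $n$ be large, $l=\lceil n^{1/4}\rceil$ and $R=\sqrt l$. Fix $k$ with $2l\leq k<n$, and put $N=2^k$, $\Lambda=N^{-\frac d2-\frac14}$ and $m=m_{k-l}$. We first compare $b$ with $mM_t$ for $t\in I_k$. We have
\[
\|b_t-mM_t\|=\|b_t\|-m+2\|(mM_t-b_t)_+\| .
\]
The last term is at most $C2^{-\delta l}$ by \eqref{cmp}, the bound $M_t\leq CN^{-\kappa}$ and Proposition~\ref{dilute}. On $\{F>N^{d/8}\}$ we have $b\leq CN^{-\delta}F$. So by Proposition~\ref{gap} the average of $\|b_t\|$ over $I_k$ is at most $m_k+CN^{-\delta}$. Altogether
\begin{equation}\label{close}
\frac1N\int_{I_k}\|b_t-mM_t\|\dd t\leq m_k-m_{k-l}+C2^{-\delta l}.
\end{equation}

Let $\chi_1$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
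\[
\chi=\chi_1\bigl(|\Sigma_t^{-1/2}c|/R\bigr),\qquad V=-\chi\,\Sigma_t^{-1}c,\qquad h=-2\nabla\cdot V-|V|^2 .
\]
Then $|V|\leq CRN^{-1/2}$ and $|h|\leq Cl/N$. Using $\beta'\leq1$, $\beta'j=\nabla b+F\beta'v$ and $F\beta'\leq b$, we get
\[
D\geq\int\beta'\frac{|j|^2}F\geq2\int\beta'j\cdot V-\int F\beta'|V|^2\geq\int hb-CRN^{-1/2}\|vb\| .
\]
By \eqref{small}, the integral of the last term over $I_k$ is at most $CRN^{-\delta}$. Integration by parts and the Gaussian tail bound give
\[
\int hM_t=\int(2\chi-\chi^2)\,|\Sigma_t^{-1}c|^2M_t\geq(1-Ce^{-l/4})\,\tr\Sigma_t^{-1}.
\]
Together with \eqref{sigma} and \eqref{close} this yields
\[
\int_{I_k}D\dd t\geq\kappa\,m_{k-l}\log2-Cl\,(m_k-m_{k-l})-Cl\,2^{-\delta l}.
\]
We sum over $2l\leq k<n$. The sum of $m_k-m_{k-l}$ telescopes and is at most $l$. The sum of $m_{k-l}$ differs from $\sum_{k<n}m_k$ by at most $2l$, and $nl2^{-\delta l}\leq C$. As $l^2\leq C\sqrt n$, the lemma follows.
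\end{proof}

\begin{proposition}\label{nocond}
For $n\geq1$ we have $1-m_n\leq Cn^{-d/(5d+8)}$.
\end{proposition}

\begin{proof}
Let $N=2^n$ and $t\in I_n$. We use Lemma~\ref{mom} on $\Omega_t=\{F_t\leq N^{d/8}\}$, and $\log F_t\geq\frac d8\log N$ on the complement. This gives
\[
H(F_t)\geq n\log2\,\Bigl(-\kappa+\bigl(\kappa+\tfrac d8\bigr)\Bigl(1-\int_{\Omega_t}F_t\Bigr)\Bigr)-C .
\]
By Proposition~\ref{gap} the average of $\int_{\Omega_t}F_t$ over $I_n$ is at most $m_n+CN^{-\delta}$. On the other hand, (a) and Lemma~\ref{diss} give
\[
H(F_t)\leq-\kappa\log2\sum_{k<n}m_k+C\sqrt n .
\]
Put $x_n=1-m_n$, $S_n=\sum_{k<n}x_k$ and $\vartheta=\kappa/(\kappa+\frac d8)$. Comparing the two bounds, we obtain
\[
x_n\leq\vartheta S_n/n+Cn^{-1/2},\qquad\text{hence}\qquad S_{n+1}\leq(1+\vartheta/n)S_n+Cn^{-1/2}.
\]
Since $\vartheta=\frac{4d+8}{5d+8}>\frac12$, the discrete Gronwall inequality gives $S_n\leq Cn^\vartheta$. Therefore $x_n\leq Cn^{\vartheta-1}$.
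\end{proof}

\subsection{Completing the proof of Theorem \ref{LE-thm}}
Let $t\in I_k$ with $k\geq4$, and let $i=\lfloor k/2\rfloor$. As $F_t$ and $M_t$ have the same mass, Proposition~\ref{dilute} gives
\[
\|F_t-M_t\|=2\|(M_t-F_t)_+\|\leq2(1-m_i)+Ct^{-\delta}.
\]
Proposition~\ref{nocond} and $\frac d{5d+8}>\frac18$ now yield \eqref{lograte}. Fatou's lemma shows that every limit point of $\Sigma_t^{-1/2}P_t\Sigma_t^{-1/2}$ is at least $\Id$, and Lemma~\ref{mom} gives the opposite inequality.

If $F$ is bounded in $L^r$, the mass of $\{F_t>N^{d/8}\}$ is $O(N^{-(r-1)d/8})$. By Proposition~\ref{gap}, $1-m_i$ then decays geometrically in $i$, which gives the algebraic rate. \qed

\section{Conclusion}
For objective solutions with the full translation symmetry, the order of convergence to the rescaled Maxwellian is now known for every datum of finite energy. It is always $o(t^{-1})$, it is $t^{-3/2}$ for generic data with finite third moments, and it is faster than algebraic only for Gaussians. In three or more dimensions the same Maxwellian attracts all renormalized solutions with Lees-Edwards boundary conditions.

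Three questions about the inhomogeneous problem remain open. First, our proof does not cover $d=2$. There, for a local Maxwellian, $T^{-1}\int b\dd c$ is unbounded as $T\to0$ at fixed density, however the concave truncation is chosen. Second, we do not know whether the logarithmic rate in \eqref{lograte} can be improved without further assumptions. It is due entirely to the mass in $\{F_t>t^{d/8}\}$. Third, we have not shown that renormalized solutions are unique.

\section{Appendix: Existence of renormalized solutions}
The regularization of the bulk velocity below is similar to the one in \cite{KMT}.

\subsubsection*{Step 1: The linear problem}
Let $a\geq0$ and $u$ be bounded measurable functions on $(0,t_*)\times\TT^d$, and let $v=a(c-u)$. Consider $\cT F=\nabla\cdot(\nabla F+vF)$ with a bounded, compactly supported probability density as datum. Since $\nabla\cdot v=da$ is bounded and $|v|\leq C\langle c\rangle$, we have for every $k$ the estimate
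\[
\frac{\mathrm d}{\mathrm dt}\int\langle c\rangle^{2k}F^2+\int\langle c\rangle^{2k}|\nabla F|^2\leq C_k\int\langle c\rangle^{2k}F^2 .
\]
By smoothing the coefficients one obtains a solution obeying these bounds, cf.\ \cite{Deg}. It is a bounded probability density at each time. As $(\cT-\Delta)F$ and $\nabla F$ lie in weighted $L^2$ spaces, the chain rule holds by mollification. This gives uniqueness in this class, equality in (c) and in \eqref{form2} (with $a$ in place of $1/T$), and
\begin{equation}\label{Hlin}
\frac{\mathrm d}{\mathrm dt}H(F)=-\int\frac{|\nabla F|^2}F+d\int aF .
\end{equation}
Lemma~\ref{trunc} and \eqref{est1} apply to these solutions, with constants independent of $a$ and $u$.

\subsubsection*{Step 2: Compactness}
Let $F^n$ be solutions as in Step 1, with arbitrary coefficients. Assume that $H(F^n_t)$ and $\int_0^{t_*}D^n\dd t$ are uniformly bounded, and that $\sup_{n,t}\int_{|c|>R}|c|^2F^n_t\to0$ as $R\to\infty$. We claim that a subsequence converges weakly in $L^1(X)$ for every $t$ to a weakly continuous limit, and strongly in $L^1((0,t_*)\times X)$ with weight $1+|c|^2$.

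The densities are equi-integrable and tight, and $\|j^n\|\leq(D^n)^{1/2}$. So the weak convergence follows from the Arzel\`a-Ascoli theorem. Duhamel's formula, \eqref{est1} and Lemma~\ref{kol}(i) give, for $\tau\leq1$,
\[
\int_\tau^{t_*}\|b^n_t-U_{t,t-\tau}b^n_{t-\tau}\|\dd t\leq C_\Lambda\sqrt\tau .
\]
By equi-integrability $\|F^n_t-b^n_t\|\to0$ as $\Lambda\to\infty$, uniformly in $n$ and $t$. Hence $F^n_t-U_{t,t-\tau}F^n_{t-\tau}$ is small in $L^1((\tau,t_*)\times X)$ for small $\tau$, uniformly in $n$. For fixed $t$ and $\tau$ the kernel of $U_{t,t-\tau}$ is bounded. So $U_{t,t-\tau}F^n_{t-\tau}$ converges pointwise, and in $L^1(X)$ by Scheff\'e's lemma. Thus $F^n$ is a Cauchy sequence in $L^1((0,t_*)\times X)$, and the weight is handled by the tail assumption.

\subsubsection*{Step 3: Approximate solutions}
Truncating and normalizing $F_0$ gives bounded, compactly supported data $F_0^\eps$ which converge to $F_0$ in $L^1$, in energy and in entropy. With $\pi=\int cF\dd c$ define
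\[
u_\eps[F]=\frac{\pi}{\rho+\eps(1+|\pi|)},\qquad
a_\eps[F]=\frac{d\,\rho}{\eps(1+\rho)+\int|c-u_\eps|^2F\dd c}.
\]
These are continuous functions of the moments of $F$ up to order two, and they satisfy $|u_\eps|\leq1/\eps$ and $0\leq a_\eps\leq d/\eps$. Consider the closed convex set of pairs $(a,u)$ in $L^1((0,1/\eps)\times\TT^d)$ with these bounds, and the map $(a,u)\mapsto F\mapsto(a_\eps[F],u_\eps[F])$. For fixed $\eps$, the hypotheses of Step 2 follow from Step 1. So the map is compact, and it is continuous by uniqueness for the linear problem. Schauder's theorem gives a fixed point, with solution $F^\eps$ and drift $v_\eps$.

By construction $\int|v_\eps|^2F^\eps\leq d\int a_\eps F^\eps$. Expanding the square in $D^\eps$ and using \eqref{Hlin} gives $\frac{\mathrm d}{\mathrm dt}H(F^\eps)\leq-D^\eps$. If $\varphi(c)$ is convex with minimum at $0$, the monotonicity of $\nabla\varphi$ gives
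\begin{align*}
\int v_\eps\cdot\nabla\varphi\,F^\eps\dd c&\geq a_\eps\nabla\varphi(u_\eps)\cdot(\pi-\rho u_\eps)\\
&=a_\eps\,\eps(1+|\pi|)\,\nabla\varphi(u_\eps)\cdot u_\eps\geq0 .
\end{align*}
We take $\varphi=(|(\Id+tA)c|-R)_+^2$, for which $\cT\varphi=0$. On bounded time intervals we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi F^\eps\leq C\int_{\{|(\Id+tA)c|>R\}}F^\eps .
\]
For $R=0$ this bounds the energy. For large $R$ the right-hand side is then $O(R^{-2})$. So the hypotheses of Step 2 hold uniformly in $\eps$ on bounded time intervals.

\subsubsection*{Step 4: Passage to the limit}
Along a subsequence $F^\eps\to F$ as in Step 2, on every bounded time interval, and the moments up to order two converge almost everywhere. Where $\rho>0$ we have $T>0$, because $F$ is a function, and there $a_\eps\to1/T$ and $u_\eps\to u$. By Egorov's theorem, $\{\rho>0\}$ is exhausted by sets of $(t,y)$ on which this convergence is uniform and the limits are bounded. On these sets $v_\eps F^\eps$, $v_\eps b^\eps$ and $a_\eps(b^\eps-F^\eps\beta')$ converge in $L^1$ to the corresponding expressions for $F$.

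The fields $j^\eps/\sqrt{F^\eps}$ are bounded in $L^2$. So along a further subsequence $j^\eps$ converges weakly in $L^1$ to $\sqrt F$ times their weak limit. This limit vanishes where $\rho=0$, and on the Egorov sets it equals $\nabla F+vF$. This gives the regularity in $c$ and (b), and (a) follows by lower semicontinuity.

For any set $\Omega$ of $(t,y)$ in a bounded time interval, Lemma~\ref{trunc} and the Cauchy-Schwarz inequality give
\[
\int_{\Omega\times\R^d}\bigl(a_\eps b^\eps+|v_\eps|b^\eps\bigr)\leq C_\Lambda\Bigl(\int_\Omega\bigl(\rho_\eps^{1-q}+\rho_\eps\bigr)\dd y\dd t\Bigr)^{1/2}.
\]
Since $\rho_\eps\to\rho$ in $L^1$, the vacuum set and the complements of the Egorov sets contribute nothing in the limit. Hence the last two terms in \eqref{form2} converge. The remaining term is $|\nabla\psi(F^\eps)|^2$ with $\psi'=|\beta''|^{1/2}$, and it is lower semicontinuous when tested with nonnegative functions. So $F$ satisfies \eqref{form2}, which is (c). \qed

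\end{document}
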